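\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Sch}{\mathbf S}
\newcommand{\Err}{\mathcal E}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{\bf Weyl asymptotics for the generalized scattering phases\\ of asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouclet asked whether the generalized scattering phase $\xi_q$ of a pair of operators on an asymptotically hyperbolic manifold obeys a Weyl formula when geodesics are trapped. We show that its Riesz mean of order $q-1$ always does, with a sharp remainder, and that the means of lower order, $\xi_q$ included, need not even be polynomially bounded. The phase itself satisfies the sharp Weyl formula as soon as the reference metric is non trapping or the perturbation is supported near infinity.
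\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $P_0$ and $P_1$ be two self-adjoint operators of Laplace type on an asymptotically hyperbolic manifold $X$ of dimension $n$, with the same leading behavior at infinity, and let $P_\e=P_0+\e(P_1-P_0)$. The volume of $X$ grows so fast that $f(P_1)-f(P_0)$ is usually not trace class. Following an idea of Koplienko \cite{Ko}, Bouclet \cite{Bo1} subtracted a Taylor polynomial and defined the generalized scattering phase $\xi_q$ by
\begin{equation}\label{def}
\scal{\xi_q',f}=\tr\Big(f(P_1)-\sum_{j<q}\frac1{j!}\,\partial_\e^jf(P_\e)|_{\e=0}\Big),\qquad f\in C_0^\infty(\R),
\end{equation}
with $\xi_q=0$ near $-\infty$. For $q=1$ this is the spectral shift function of Birman and Krein. For $q\ge n$, Bouclet proved that $\xi_q$ exists, that it is continuous on $(0,\infty)$, and that its Laplace transform has an expansion of heat type. His main theorem, \cite[Theorem 1.2]{Bo1}, is a complete expansion of $\xi_q(\lambda)$ as $\lambda\to\infty$. It has two assumptions: no geodesic is trapped, and the principal symbols of $P_0$ and $P_1$ differ only near infinity. He left open whether a Weyl formula remains true without the first one.

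We answer this question. The answer is negative in general, and the exact substitute is a Weyl formula for the Riesz means of order at least $q-1$, which requires neither assumption. For $\xi_q$ itself the only obstruction comes from trapping by $P_0$ in the region where the perturbation acts. The reason is that a resonance very close to the real axis behaves like an eigenvalue. If it is moved by the perturbation, the Taylor terms in (\ref{def}) produce derivatives of a Dirac mass, and these terms only see the resonances of $P_0$.

Weyl formulas in the presence of trapping are classical for $q=1$ in Euclidean scattering \cite{Me,Ro,Ch,BP}, with finer remainders in \cite{DyG}. For related phases they are known on manifolds which are exactly hyperbolic near infinity \cite{GZ,Gu2,Bor} or have warped product ends \cite{BPh}. For $q\geq2$, long range perturbations of the flat Laplacian are studied in \cite{Bo2}. The abstract theory of higher order spectral shift functions gives existence, integrability and sign properties \cite{PSS,PS}, but no asymptotics.

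Our proof does not use the Isozaki--Kitada parametrix of \cite{Bo1}. We remove the trapping by filling the compact part of $X$ with a potential barrier, a device from \cite{HS,Na}. The spectral shift due to the barrier is then a local trace, up to a negligible error. Representations of this kind go back to Robert \cite{Ro} and Bruneau and Petkov \cite{BP}, and our proof uses the outgoing character of the resolvent as in \cite{DV}. Derivatives in $\e$ are mostly handled by interpolation. At the critical order $q-1$ we apply the estimate of Potapov, Skripka and Sukochev \cite{PSS} in narrow spectral windows. The resolvent estimates that we need are variants, with first order terms, of results of Cardoso and Vodev \cite{CV}, Guillarmou \cite{Gu1} and Vasy \cite{Va}. They are proved in the appendix.

\subsection{Notations}

The manifold $X$ is connected, without boundary, of dimension $n\ge2$. Outside a compact set it is a half line times a compact manifold $Y$. We extend the radial coordinate to a smooth function $r\ge0$ on $X$ and put $x=e^{-r}$. The operators $P_0,P_1$ are elliptic of order two, with positive principal symbols, and symmetric for a smooth density equal to $dr\,dy$ near infinity. There they read
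\[
P_j=-\partial_r^2-g_j(x,y,x\partial_y)+x\sum_{|\alpha|+l\le1}v_j^{\alpha,l}(x,y)(x\partial_y)^\alpha\partial_r^l .
\]
The $g_j(x,y,\cdot)$ are positive definite quadratic forms, all coefficients are smooth up to $x=0$, and $g_0=g_1$ at $x=0$. This is the class of \cite{Bo1}. (A factor $a(r,y)$ is allowed there in the density. The symmetry of $P_0$ forces it to be a smooth positive function of $(x,y)$, and conjugation by $a^{1/2}$ removes it.)

Let $d\ge1$ be an integer such that the coefficients of $P_1-P_0$, written with $\partial_r$ and $x\partial_y$, are $O(x^d)$. Throughout, $q$ is an integer with
\[
qd\ge n .
\]
One can always take $d=1$, which gives the range $q\ge n$ of \cite{Bo1}.

The principal symbol $p_\e$ of $P_\e$ defines a metric $G_\e$, with volume density $d\mathrm{vol}_\e$. The metric is non trapping if all its geodesics leave every compact set in both time directions. We say that $P_j$ is a \emph{Laplacian} if it is conjugate, by a multiplication operator, to $\Delta_{G_j}-(n-1)^2/4$, where $\Delta_{G_j}\geq 0$. We call it \emph{spherical} if, in addition, an open subset of $(X,G_j)$ is isometric to a neighborhood of a great circle of the round sphere $S^n$. Any Laplacian can be made spherical by changing the metric in a ball.

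As in \cite{Bo1} we write
\[
[T_\e]_q=T_1-\sum_{j<q}\frac1{j!}\partial_\e^jT_\e|_{\e=0}=\int_0^1\frac{(1-\e)^{q-1}}{(q-1)!}\,\partial_\e^qT_\e\,d\e .
\]
Let $\Theta_a(\lambda)=\lambda_+^a/\Gamma(a+1)$, continued analytically in $a$ as a distribution. The Riesz mean of order $\gamma\ge0$ is
\[
I^\gamma\xi_q=\Theta_\gamma*\xi_q',\qquad I^0\xi_q=\xi_q .
\]
Thus $\eta_q=(-1)^qI^{q-1}\xi_q$ is the spectral shift function of order $q$ in the sense of \cite{Ko,PSS}: the right hand side of (\ref{def}) equals $\int f^{(q)}\eta_q$. Pointwise estimates on distributions are meant almost everywhere, hence everywhere for continuous functions. The Schatten classes are denoted by $\Sch_\alpha$ and their norms by $\|\cdot\|_\alpha$.

\subsection{Results}

The constants $a_k$ below are defined in Lemma \ref{weak}. For $q\ge n$ they are the heat coefficients of \cite[Theorem 1.1]{Bo1}. We put $b_k=a_k/\Gamma(\frac n2-k+1)$. If $\omega_n$ is the volume of the unit ball of $\R^n$, then
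\[
b_0=(2\pi)^{-n}\omega_n\int_X[d\mathrm{vol}_\e]_q .
\]

\begin{theo}\label{T1}
For every pair $(P_0,P_1)$ and every real $\gamma\ge q-1$, as $\lambda\to\infty$,
\[
I^\gamma\xi_q(\lambda)=\sum_{0\le2k<\gamma-q+2}a_k\Theta_{\frac n2-k+\gamma}(\lambda)+O\big(\lambda^{(n+q-2+\gamma)/2}\big).
\]
In particular
\begin{equation}\label{weyleta}
(-1)^q\eta_q(\lambda)=\frac{a_0}{\Gamma(\frac n2+q)}\,\lambda^{\frac n2+q-1}+O\big(\lambda^{\frac{n-1}2+q-1}\big).
\end{equation}
\end{theo}

When $d\ge n$ we may take $q=1$. We then get the Weyl formula for the Birman--Krein function, with no condition on the geodesics or on the curvature.

For $\chi\in C_0^\infty(X)$, let $N_j(\lambda)=\tr\big(\chi\,1_{(-\infty,\lambda]}(P_j)\big)$.

\begin{theo}\label{T2}
There is $r_0$, depending only on $P_0$, for which the following holds.

i) Assume that $G_0$ is non trapping, or that $P_1=P_0$ on $\{r\le r_0\}$. Then
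\begin{equation}\label{weylxi}
\xi_q(\lambda)=b_0\lambda^{n/2}+O\big(\lambda^{(n-1)/2}\big).
\end{equation}
Moreover, if $0\le\chi\le1$ and $\chi=1$ on a large enough compact set, then $\xi_q-N_1+N_0$ has a complete asymptotic expansion in the powers $\lambda^{n/2-k}$.

ii) If $G_0$ and $G_1$ are non trapping, then
\begin{equation}\label{full}
\xi_q(\lambda)\sim\sum_{k\ge0}b_k\lambda^{n/2-k},
\end{equation}
and this expansion can be differentiated any number of times.

iii) There is $r_0'$, depending only on $P_0$ and on a $C^1$ bound for the coefficients of $e^r(P_1-P_0)$, such that (\ref{full}) holds if $P_1=P_0$ on $\{r\le r_0'\}$, whatever the trapped set.

iv) If $G_0$ is non trapping and $P_1$ is spherical, the remainder in (\ref{weylxi}) is not $o(\lambda^{(n-1)/2})$.
\end{theo}

Part ii) contains the expansion of \cite[Theorem 1.2]{Bo1} and removes its condition on the principal symbols. The intermediate metrics $G_\e$ may be trapping. By part i), any improved remainder in the local Weyl law for $N_0$ and $N_1$ passes to $\xi_q$.

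Our last result shows that Theorem \ref{T1} is optimal.

\begin{theo}\label{T3}
Let $q\ge2$. Assume that $P_1-P_0=c_0+c_1P_0$ on $\{r\le r_0\}$, with real constants $(c_0,c_1)\ne(0,0)$.

i) If $P_0$ is spherical and $0\le\gamma<q-1$, there is no $K$ such that $I^\gamma\xi_q(\lambda)=O(\lambda^K)$.

ii) If $P_0$ is spherical and $c_1\ne0$, the $O$ in (\ref{weyleta}) cannot be replaced by $o$.

iii) If $P_0$ is the Laplacian of a convex cocompact hyperbolic manifold with a closed geodesic, $c_1\ne0$ and $q>n$, then $\lambda^{-n/2}\xi_q(\lambda)$ has no finite limit.
\end{theo}

\noindent{\it Examples.} Let $P_0$ be spherical and let $P_1=P_0+v$, where $v\in C_0^\infty(X)$ is real and equals $1$ on $\{r\le r_0\}$. One may add to $P_1$ any perturbation supported further out. This pair satisfies all the assumptions of \cite[Theorem 1.2]{Bo1} except non trapping, and $\xi_q$ is not polynomially bounded. Theorem \ref{T3} also applies to pairs of Laplacians, since one can take $G_1=G_0/(1+c_1)$ on $\{r\le r_0\}$.

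\smallskip
We do not characterize all the trapping pairs for which (\ref{weylxi}) happens to hold. For instance, the case $q=n$ of Theorem \ref{T3} iii) is not decided here.

\section{The basic tools of the proof}

Let $h>0$ be small and put
\[
H_\e=h^2P_\e,\qquad V=h^2(P_1-P_0),\qquad \Xi_h(f)=\tr[f(H_\e)]_q,\qquad J=(1/2,2).
\]
Then $(\Theta_\gamma*\Xi_h)(\mu)=h^{2\gamma}I^\gamma\xi_q(\mu/h^2)$, so it suffices to work near $\mu=1$.

In this section and the next, $H=H_\e+W$, where $W\in C_0^\infty(X)$ is real and may be zero. We write $p=p_\e+W$, $R(z)=(H-z)^{-1}$ and $U(t)=e^{-itH/h}$. We say that $H$ is non trapping if the Hamilton flow of $p$ is so on $p^{-1}(\bar J)$. Estimates are uniform for $\e$ in a compact interval and $W$ in a segment. They are locally uniform with respect to energies, and to supports of test functions, in $J$.

\subsection{Pseudo-differential operators and Schatten estimates}

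Around a point $(r',y')$ of the end we use the coordinates $(r-r',e^{r'}(y-y'))$. In these charts $P_\e$ is uniformly elliptic, and the coefficients of $P_\e$ and $e^{dr}(P_1-P_0)$ are bounded with all their derivatives. This is a setting of bounded geometry \cite{Sh}. Hence the local semiclassical calculus \cite{DS,DZ} holds with constants independent of the chart. Symbols, distances in $T^*X$ and the semiclassical Sobolev spaces $\Hs^s$ refer to these charts. Pseudo-differential operators have kernels supported within distance one of the diagonal.

Let $\Diff$ be the class of semiclassical differential operators of order at most two whose coefficients are bounded with all derivatives. Let $1=\sum_{m\ge0}\psi_m$, with $\psi_m=\psi(r-m)\geq 0$ supported in $\{|r-m|\le1\}$. This region is covered by $O(e^{(n-1)m})$ charts. We use the following standard facts, where $\phi\in C_0^\infty(\R)$.

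\begin{itemize}
\item[(F1)] Modulo $O(h^\infty)$, $\phi(H)$ is pseudo-differential, microsupported in $p^{-1}(\supp\phi)$. If $\phi=1$ near $\re z$, then $(1-\phi(H))R(z)$ is $O(h^\infty)$ between cutoffs whose supports are a positive distance apart.
\item[(F2)] (Egorov's theorem.) For $t$ bounded, $AU(t)\phi(H)A'=O(h^\infty)$ if the flow at time $t$ carries the microsupport of $\phi(H)A'$ to a set at distance at least $c>0$ from that of $A$.
\item[(F3)] If $p$ has no critical point in $p^{-1}(\bar J)$, there is $t_0>0$ such that
\[
|\tr(B\phi(H)U(t))|\le C_Nh^{-n}\scal{t/h}^{-N},\qquad|t|\le t_0,
\]
for $\phi\in C_0^\infty(J)$ and $B\in\Diff$ supported in one chart. This is non stationary phase in the WKB parametrix.
\item[(F4)] If $\sigma\alpha>n$, then $\psi_m:\Hs^{s+\sigma}\to\Hs^s$ has $\Sch_\alpha$ norm $O\big((h^{-n}e^{(n-1)m})^{1/\alpha}\big)$.
\end{itemize}

\begin{lemm}\label{apriori}
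For $f$ supported in a fixed bounded interval of $\R$, the operator $\partial_\e^qf(H)$ is trace class. For all $j$ and $s$,
\begin{align}
\|\partial_\e^jf(H)\|_{\Hs^{-s}\to\Hs^s}&\le C\|f\|_{C^{j+2}},\label{ap1}\\
\|\partial_\e^j\big(f(H_\e)-f(H_\e+W)\big)\|_{\Sch_1(\Hs^{-s},\Hs^s)}&\le Ch^{-n}\|f\|_{C^{j+3}},\label{ap2}\\
\|\psi_mV\partial_\e^{q-1}f(H)\|_1&\le Ch^{-n}e^{-m/q}\|f\|_{C^{q+1}}.\label{ap3}
\end{align}
\end{lemm}

\begin{proof}
Write $f(\mu)=f_1(\mu)(\mu+i)^{-k}$ with $k$ large, and apply the Helffer--Sj\"ostrand formula to $f_1(H)$. We use an extension $\tilde f_1$ with $\bar\partial\tilde f_1=O(|\im z|^{j+1}\|f\|_{C^{j+2}})$. Then $\partial_\e^jf(H)$ is a sum of integrals, against $\bar\partial\tilde f_1$, of products of $j$ factors $V$ and $j+k+1$ resolvents. At most $j+1$ of the resolvents are $R(z)$, and the others are $R(-i)$. Since $R(z):\Hs^s\to\Hs^{s+2}$ has norm $O(|\im z|^{-1})$ for every real $s$, we get (\ref{ap1}).

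The $2k$ spare derivatives can also be distributed among the factors. By (F4) and $qd\ge n$, the operator $\psi_mV:\Hs^{s+n+3}\to\Hs^s$ has $\Sch_q$ norm $O(h^{-n/q}e^{-m/q})$. So $V$ has $\Sch_q$ norm $O(h^{-n/q})$. H\"older's inequality gives the trace class property and (\ref{ap3}).

For (\ref{ap2}), write the difference as $-\int_0^1\partial_tf(H_\e+tW)\,dt$. The products now contain one more $R(z)$ and a factor $W:\Hs^{s+n+1}\to\Hs^s$, which has trace norm $O(h^{-n})$.
\end{proof}

\subsection{Representation formulas and weak asymptotics}

For a symmetric and compactly supported $B\in\Diff$, the Birman--Solomyak formula \cite{BS} reads
\begin{equation}\label{BS}
\partial_t\tr\big(f(H+tB)-f(H)\big)=\tr\big(Bf'(H+tB)\big).
\end{equation}
It has the following two consequences, the first of which corresponds to \cite[Lemma 2.1]{Bo1}:
\begin{align}
\tr\partial_\e^qf(H)&=\sum_m\partial_\e^{q-1}\tr\big(\psi_mVf'(H)\big),\label{rep1}\\
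\partial_\e\tr\big(f(H_\e)-f(H_\e+W)\big)&=\tr\big(V(f'(H_\e)-f'(H_\e+W))\big).\label{rep2}
\end{align}
Indeed, both are immediate from (\ref{BS}) when $V$ has compact support. In general, fix the operator at which the derivatives are taken, and truncate the direction $V$ at a large radius. The truncations converge to $V$ in the $\Sch_q$ norm used above, so both sides converge.

\begin{lemm}\label{weak}
There are constants $a_k$ such that
\[
\Xi_h\sim\sum_{k\ge0}a_kh^{2k-n}\Theta_{\frac n2-k-1}\qquad\text{in }\mathcal D'(\R).
\]
The same holds, with other constants, for $f\mapsto\tr(\chi f(H_\e))$ when $\chi\in C_0^\infty(X)$.
\end{lemm}

\begin{proof}
By the functional calculus, the $m$-th term of (\ref{rep1}) is
\[
\sum_{j<N}h^{j-n}c_{j,m}(f)+O(h^{N-n}e^{(n-1)m}).
\]
Here $c_{j,m}(f)$ is the integral, over the part of $T^*X$ above $\supp\psi_m$, of a symbol which is $q$-linear in the coefficients of $P_1-P_0$ and their derivatives. So it is $O(e^{-m})$. For odd $j$ the symbol is odd in the fibers and $c_{j,m}=0$. By (\ref{ap3}), the remainder is also $O(h^{-n}e^{-m/q})$. A weighted geometric mean of the two bounds gives $O(h^{cN-n}e^{-cm})$, with $c>0$ independent of $N$. We can therefore sum over $m$ and integrate in $\e$.

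The coefficient of $h^{2k-n}$ is a distribution supported in $[0,\infty)$, because $H_\e\ge-Ch^2$. It is homogeneous of degree $\frac n2-k-1$, because $\Xi_{sh}(f)=\Xi_h(f(s^2\cdot))$. Hence it is a multiple of $\Theta_{n/2-k-1}$. The case of $\tr(\chi f(H_\e))$ is the same, without the sum over $m$.
\end{proof}

The leading coefficient is $(2\pi)^{-n}\int_{T^*X}[f(p_\e)]_q$, which gives the stated value of $b_0$. For $q\ge n$ the expansion extends to Schwartz functions by \cite[Theorem 4.13]{Bo1}. Taking $f(\mu)=e^{-\mu}$ near the spectrum identifies the $a_k$ with the heat coefficients.

\subsection{Regular families and a Tauberian lemma}

Let $u$ be a family of distributions on $J$, depending on $h$ and smoothly on $\e$. We call it
\begin{itemize}
\item \emph{tame} if $|\partial_\e^ju(f)|\le C_jh^{-n}\|f\|_{C^{j+3}}$ for all $j$;
\item \emph{regular} if $h^n\partial_\e^ju$ is bounded in $C^\infty(J)$ for all $j$;
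\item \emph{negligible} if for each $j$ there is $K$ such that $|\partial_\e^ju(f)|\le C_Nh^N\|f\|_{C^K}$ for all $N$.
\end{itemize}
We will often use the Landau--Kolmogorov inequality in the variable $\e$,
\begin{equation}\label{LK}
\sup|F^{(j)}|\le C\,(\sup|F|)^{1-j/k}\,\|F\|_{C^k}^{j/k},\qquad0\le j\le k.
\end{equation}
For example, suppose that $u$ is tame and that, for all $N$ and all $\phi\in C_0^\infty(J)$,
\begin{equation}\label{fourier}
|u(\phi\,e^{-i\tau\cdot})|\le C_Nh^{-n}\scal{\tau}^{-N}
\end{equation}
in some range of $\tau$. By (\ref{LK}) with $k=2j$, each $\partial_\e^ju$ satisfies (\ref{fourier}) in the same range. If this range is $\R$, then $u$ is regular.

\begin{lemm}\label{tauber}
i) If a regular family has an expansion in powers of $h$ in $\mathcal D'$, starting at $h^{-n}$ and with smooth coefficients, then the expansion holds in $C^\infty$.

ii) Let $l\ge0$ be an integer. Assume that $\Xi_h$ satisfies (\ref{fourier}) for $|\tau|\le t_0/h$, and that
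\begin{equation}\label{Tl}
|\Xi_h(f)|\le Ch^{1-n}\|f^{(l+1)}\|_{L^1}
\end{equation}
for all $f\in C_0^\infty(J)$ supported in an interval of length $h$. Then, for $\gamma\ge l$ and $N$ large,
\[
I^\gamma\xi_q(\lambda)=\sum_{k<N}a_k\Theta_{\frac n2-k+\gamma}(\lambda)+O\big(\lambda^{(n-1+\gamma+l)/2}\big).
\]
\end{lemm}

\begin{proof}
i) By the Banach--Steinhaus theorem, the $N$-th remainder is locally $O(h^{N-n})$ in some Sobolev space of negative order. It is $O(h^{-n})$ in every Sobolev space. Interpolation shows that it is $O(h^{N-n-1})$ in every $C^k$.

ii) Take $\phi\in C_0^\infty(J)$ equal to $1$ near $1$, and $\theta\in C_0^\infty(-t_0,t_0)$ equal to $1$ near $0$. Put $u=\phi\,\Xi_h$ and $u_0=\theta(hD)u$. Then
\[
\Theta_\gamma*\Xi_h=\Theta_\gamma*\big((1-\phi)\Xi_h\big)+\Theta_\gamma*u_0+\Psi_h*u,
\]
where $\Psi_h=h^\gamma\Psi(\cdot/h)$ and $\Psi=(1-\theta(D))\Theta_\gamma$.

Near $\mu=1$, the first term is $\Xi_h$ applied to a smooth function, and Lemma \ref{weak} expands it. By (\ref{fourier}), $h^nu_0$ is bounded in $C^\infty(\R)$. Away from $\supp\phi$, the function $u_0$ is $O(h^\infty)$ and rapidly decreasing. Also $u-u_0=O(h^\infty)$ in $\mathcal D'$. So, by i), $u_0$ has in $C^\infty$ the expansion which $u$ has in $\mathcal D'$. The first two terms together thus have the complete expansion $\sum a_kh^{2k-n}\Theta_{n/2-k+\gamma}(\mu)$.

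It remains to bound $\Psi_h*u$. A partition of unity at scale $h$ turns (\ref{Tl}) into
\[
|u(f)|\le Ch^{1-n}\sum_{k\le l+1}h^{k-l-1}\|f^{(k)}\|_{L^1}\qquad\text{for all smooth }f.
\]
The function $\Psi$ is Schwartz away from $0$, and $\Psi-\Theta_\gamma$ is smooth. So for $k\le l+1\le\gamma+1$, the derivative $\Psi_h^{(k)}$ is a measure of mass $O(h^{\gamma+1-k})$. By duality with $L^1$, we get $\Psi_h*u=O(h^{1-n+\gamma-l})$ in $L^\infty$. Rescaling gives the result.
\end{proof}

\subsection{Two resolvent estimates}

Near infinity we write $P_\e=D_r^2+\Lambda(r)+L$. Here $\Lambda(r)\ge0$ is the operator in divergence form on $Y$ with principal symbol $\kappa=p_\e-\rho^2$, and $\rho$ is dual to $r$. The operator $L$ has order one and coefficients $O(e^{-r})$. For a function $u(r)$ with values in $L^2(Y)$ we put
\[
|u|^2=\|h\partial_ru\|_Y^2+\scal{h^2\Lambda u,u}_Y+\|u\|_Y^2 .
\]
A radius $r_1$ is \emph{admissible} if, for $r\ge r_1$,
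\begin{equation}\label{adm}
-\partial_r\kappa\ge\tfrac32\kappa,\qquad\|hLu\|_Y\le\tfrac1{100}e^{-r/2}|u| .
\end{equation}
Every large radius is admissible for all $\e\in[0,1]$. The next proposition is proved in Appendix \ref{app}. By taking adjoints, it has a counterpart in the lower half plane.

\begin{prop}\label{res}
Let $\re z\in J$ and $0<\im z\le h$.

i) There is $r_2$ such that, for $f$ supported in $\{r\ge r_2\}$,
\[
\|e^{-r/8}R(z)f\|_{\Hs^2(r\ge r_2)}\le Ch^{-1}\|e^{r/8}f\| .
\]

ii) If $H$ is non trapping, $e^{-r/4}R(z)e^{-r/4}$ extends holomorphically to $|\im z|<ch$, for some $c>0$, with norm $O(h^{-1})$ from $L^2$ to $\Hs^2$.

iii) Let $W=0$. There are $r_1^\flat$ and $r_2^\flat\ge r_1^\flat+3$, depending only on $P_0$, and $\e_0>0$, such that $r_1^\flat$ is admissible and i) holds with $r_2^\flat$ for all $\e\in[0,\e_0]$. Under the assumption of Theorem \ref{T2} iii) one can take $\e_0=1$.
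\end{prop}

\section{Some estimates on geodesics and traces}

\subsection{Outgoing propagation}

Let $r_1'$ be an admissible radius beyond which $W=0$. On $p^{-1}(\bar J)\cap\{r\ge r_1'\}$, the equations of motion and (\ref{adm}) give
\begin{equation}\label{motion}
\dot r=2\rho,\qquad\dot\rho\ge0,\qquad\dot\rho\ge\tfrac14\quad\text{if }|\rho|\le\tfrac12 .
\end{equation}
For $r_*\ge r_1'+1$, let $\Gamma^\pm(r_*)=\{r\ge r_*,\ \pm\rho\ge-1/10\}$. A trajectory with energy in $\bar J$ which starts in $\Gamma^+(r_*)$ satisfies $\rho(t)\ge\min(\frac t4-\frac1{10},\frac12)$. Hence
\begin{equation}\label{escape}
r(t)\ge r_*-\tfrac1{25}\quad\text{for }t\ge0,\qquad r(4)\ge r_*+2,\qquad\rho(4)\ge\tfrac12 .
\end{equation}
Suppose that $H$ is non trapping. By compactness, any compact subset of $p^{-1}(\bar J)$ is then sent into $\{r>r_*,\ \rho>0\}$ after a uniform time. In particular, non trapping is stable under small changes of $\e$.

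\begin{lemm}\label{out}
Let $B$ be pseudo-differential of order zero, microsupported in $\Gamma^+(r_*)$. Let $\theta$ be a cutoff supported in $\{r\le r_*+l-1\}$, where $l\ge0$ is an integer, and let $\phi\in C_0^\infty(J)$. Then, for every $M$,
\[
\|\theta\,U(t)\phi(H)B\|=O(h^\infty),\qquad4l\le t\le M\log(1/h),
\]
uniformly in $r_*$ and $l$. The same holds for $\Gamma^-$ and negative times.
\end{lemm}

\begin{proof}
Take $\phi_1\in C_0^\infty(J)$ with $\phi_1\phi=\phi$. Choose a bounded family of operators $B_k$, $k\ge1$, microsupported in $\Gamma^+(r_*+k)$ and microlocally equal to $1$ on $\{r\ge r_*+k+\frac12,\ \rho\ge\frac14\}\cap p^{-1}(\bar J)$. By (\ref{escape}) and (F2),
\[
(1-B_{k+1})U(4)\phi_1(H)B_k=O(h^\infty)
\]
uniformly in $k$. So the numbers $\delta_k=\|(1-B_k)U(4k)\phi(H)B\|$ satisfy $\delta_1=O(h^\infty)$ and $\delta_{k+1}\le C\delta_k+O(h^\infty)$. Thus $\delta_k=O(h^\infty)$ for $k\le M\log(1/h)$.

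Now write $t=4k+t'$ with $k\ge l$ and $0\le t'<4$. By (\ref{escape}) and (F2) again, $\theta\,U(t')\phi_1(H)B_k=O(h^\infty)$. For $k=0$ we use $B$ in place of $B_k$. The lemma follows.
\end{proof}

\subsection{Regularity of traces}

\begin{prop}\label{reg}
i) The family $\Xi_h$ satisfies (\ref{fourier}) for $|\tau|\le t_0/h$.

ii) Assume that $H$ is non trapping for all $\e$ in a compact interval. On this interval, $f\mapsto\tr\partial_\e^qf(H)$ is regular, and so is $f\mapsto\tr(Bf(H))$ for every compactly supported $B\in\Diff$.
\end{prop}

\begin{proof}
Let $B\in\Diff$ be supported in $\{|r-m|\le1\}$, and put $w(t)=\tr(B\phi(H)U(t))$. We claim that
\begin{equation}\label{wt}
|w(t)|\le C_Nh^{-n}e^{nm}\scal{t/h}^{-N}
\end{equation}
for $|t|\le t_0$ in case i), and for all $t$ in case ii). For $|t|\le t_0$ this is (F3). We now assume that $H$ is non trapping, and by symmetry that $t\ge t_0$.

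\smallskip
\emph{Bounded times.} For $t_0\le t\le T$, the flow moves every point of $p^{-1}(\bar J)$ by a distance bounded from below. On compact sets this holds because there is no closed trajectory. Far out, (\ref{motion}) gives
\[
|r(t)-r(0)|+|\rho(t)-\rho(0)|\ge\min(t,1)/8 .
\]
A fine microlocal partition of unity, (F2) and (F4) then give $w(t)=O(h^\infty e^{nm})$.

\smallskip
\emph{Logarithmic times.} Let $T\le t\le M\log(1/h)$, with $T$ large and independent of $m$. Take $\phi_1\in C_0^\infty(J)$ with $\phi_1\phi=\phi$. Let $\theta=1$ on $\{r\le m+2\}$ be supported in $\{r\le m+3\}$.

For large $m$, write $B\phi_1(H)=B^++B^-+O(h^\infty)$, with $B^\pm$ microsupported in $\Gamma^\pm(m-2)$. By cyclicity, $w(t)$ is the trace of
\[
\theta\,U(t)\phi(H)B^++B^-U(t)\phi(H)\theta,
\]
up to $O(h^\infty e^{nm})$. Both terms are $O(h^\infty)$ in norm by Lemma \ref{out} with $l=6$, applied to the adjoint for the second one. They are also bounded from $\Hs^{-s}$ to $\Hs^s$ for all $s$. By interpolation and (F4), their trace norms are $O(h^\infty e^{nm})$.

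For bounded $m$, Egorov's theorem shows that $U(T)B\phi_1(H)U(-T)$ is microsupported in some $\Gamma^+(r_*)$ with $r_*\ge m+4$. We conclude in the same way, with $l=0$.

\smallskip
\emph{Large times.} Let $R_\pm(z)$ be the continuations of the resolvent from $\pm\im z>0$, given by Proposition \ref{res} ii). Then
\[
w(t)=\int\phi(\mu)F(\mu)e^{-it\mu/h}\,d\mu,\qquad F(z)=\frac1{2\pi i}\tr\big(B(R_+(z)-R_-(z))\theta\big).
\]
Since $(H-z)(R_+-R_-)=0$, elliptic regularity and (F4) show that $F$ is holomorphic and $O(h^{-n-1}e^{nm})$ for $|\im z|<ch$. Move the contour to $\im z=-ch/2$, using an almost analytic extension of $\phi$. This gives
\[
|w(t)|\le C_Nh^{-n-1}e^{nm}\big(e^{-ct/2}+(h/t)^N\big).
\]
It implies (\ref{wt}) for $t\ge M\log(1/h)$, if $M$ is large in terms of $N$. The claim is proved.

\smallskip
By (\ref{ap1}) and (F4), the family $f\mapsto e^{-nm}\tr(Bf(H))$ is tame, uniformly in $m$. So (\ref{wt}) also holds for all the derivatives $\partial_\e^jw$. This proves the assertion on $\tr(Bf(H))$.

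Finally, let $f=\phi\,e^{-i\tau\cdot}$. The $m$-th term of (\ref{rep1}) is $O(h^{-n}e^{nm}\scal\tau^{-N})$ by what precedes. It is also $O(h^{-n}e^{-m/q}\scal\tau^{q+2})$ by (\ref{ap3}). A weighted geometric mean of these bounds is summable in $m$ and gives (\ref{fourier}) for $\tr\partial_\e^qf(H)$. The further derivatives in $\e$ are handled in the same way, since the proof of (\ref{ap3}) also applies to them.
\end{proof}

\subsection{Spectral windows of width $h$}

The next estimate holds for any trapped set. It is the source of the exponent $q-1$.

\begin{prop}\label{window}
Let $\chi\in C_0^\infty(X)$ and $j\ge0$. If $f\in C_0^\infty(J)$ is supported in an interval of length $h$, then
\[
|\partial_\e^j\tr(\chi f(H_\e))|\le Ch^{1-n}\|f^{(j)}\|_{L^\infty}.
\]
\end{prop}

We use \cite[Theorem 5.3 and Remark 5.4]{PSS} in the following form. Let $F\in C_0^\infty(\R)$, $k\ge1$ and $1<\alpha<\infty$. The $k$-th differential of $Z\mapsto F(Z)$, at a bounded self-adjoint operator $Z$, satisfies
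\begin{equation}\label{PSS}
\|D^kF(Z)(X_1,\dots,X_k)\|_\alpha\le C_{k,\alpha}\|F^{(k)}\|_{L^\infty}\prod_{i}\|X_i\|_{k\alpha}.
\end{equation}

\begin{proof}
Let $\mu_0\in\supp f$. Put $\mathcal L=(H_\e-\mu_0)/h$ and $F(s)=f(\mu_0+hs)$. Then $F$ is supported in $[-1,1]$ and $\|F\|_{C^j}\le Ch^j\|f^{(j)}\|_{L^\infty}$. Let $\phi\in C_0^\infty(J)$ be real and equal to $1$ near $\mu_0$.

\smallskip
\emph{Step 1.} Take $\vartheta\in C_0^\infty(-t_0,t_0)$ with $\hat\vartheta\ge0$ and $\hat\vartheta\ge1$ on $[-1,1]$. By (F3),
\[
\tr\big(\psi_m^2\phi^2(H_\e)\hat\vartheta(\mathcal L-k)\big)\le Ch^{1-n}e^{(n-1)m}\qquad\text{for all }k\in\mathbb Z .
\]
Multiplying by $(1+k^2)^{-1}$ and summing, we get
\[
\|\psi_m\phi(H_\e)(\mathcal L+i)^{-1}\|_\alpha^\alpha\le Ch^{1-n}e^{(n-1)m}
\]
for $\alpha=2$. Since this operator is bounded, the same holds for all $\alpha\ge2$. On the other hand, $(1-\phi(H_\e))(\mathcal L+i)^{-1}$ is $O(h)$ from $\Hs^s$ to $\Hs^{s+2}$, and (F4) applies to it. So, for $z$ in a bounded set, $\alpha\ge n$ and $\psi\in C_0^\infty(X)$,
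\begin{equation}\label{cluster}
\|e^{-r}(\mathcal L-z)^{-1}\|_\alpha\le\frac{Ch^{(1-n)/\alpha}}{|\im z|},\qquad
\|\psi(\mathcal L-z)^{-1}\|_{\Sch_2(\Hs^n,L^2)}\le\frac{Ch^{(1-n)/2}}{|\im z|}.
\end{equation}

\emph{Step 2.} We have
\[
\partial_\e^l(\mathcal L-z)^{-1}=(-1)^ll!\,h^{-l}(\mathcal L-z)^{-1}\big(V(\mathcal L-z)^{-1}\big)^l .
\]
The operators $V(\mathcal L-z)^{-1}$ and $(\mathcal L-z)^{-1}Ve^r$ are $O(|\im z|^{-1})$ on every $\Hs^s$. Let $\zeta\in C_0^\infty(\R)$. The Helffer--Sj\"ostrand formula gives $\|\partial_\e^l\zeta(\mathcal L)\|\le Ch^{-l}$, and
\begin{align}
\|\partial_\e^l\zeta(\mathcal L)\|_\alpha&\le Ch^{-l+(1-n)/\alpha},\qquad l\ge1,\ \alpha\ge n,\label{z1}\\
\|\psi\,\partial_\e^l\zeta(\mathcal L)\|_2&\le Ch^{-l+(1-n)/2},\qquad l\ge0.\label{z2}
\end{align}
For (\ref{z1}) we apply the first bound of (\ref{cluster}) to the last resolvent of the product. For (\ref{z2}) we write $\zeta(\mathcal L)=\zeta(\mathcal L)\phi(H_\e)$, use (\ref{ap1}) for $\phi(H_\e)$, and apply the second bound of (\ref{cluster}) to the first resolvent.

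\smallskip
\emph{Step 3.} Choose real $\zeta_0,\zeta_1\in C_0^\infty(\R)$ with $\zeta_0=1$ on $[-1,1]$ and $\zeta_1(s)=s$ on $\supp\zeta_0$. Then $F=\zeta_0^2\cdot(F\circ\zeta_1)$, so that
\[
\tr(\chi f(H_\e))=\tr\big(A\,F(Z)\big),\qquad A=\zeta_0(\mathcal L)\chi\zeta_0(\mathcal L),\qquad Z=\zeta_1(\mathcal L).
\]
By (\ref{z2}), $\|\partial_\e^lA\|_1\le Ch^{-l+1-n}$. Interpolating with the operator norm, we get $\|\partial_\e^lA\|_{n'}\le Ch^{-l+(1-n)/n'}$, where $n'$ is the exponent dual to $n$. The chain rule, (\ref{PSS}) with $\alpha=n$, and (\ref{z1}) give
\[
\|\partial_\e^lF(Z)\|_n\le Ch^{-l+(1-n)/n}\|F\|_{C^l},\qquad l\ge1 .
\]
Also $\|F(Z)\|\le\|F\|_{L^\infty}$. By the Leibniz rule and H\"older's inequality, $\partial_\e^j\tr(AF(Z))$ is therefore $O(h^{-j+1-n}\|F\|_{C^j})$.
\end{proof}

\section{Comparison with a non trapping operator}\label{compare}

Let $r_1$ be admissible for all $\e$ in a compact interval. A \emph{barrier} for $r_1$ is a function $W\in C_0^\infty(X)$ such that
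\begin{itemize}
\item $W\ge0$, and $W\ge3$ on $\{r\le r_1\}$;
\item on $\{r\ge r_1\}$, $W$ depends only on $r$, and $W'<0$ wherever $W>0$.
\end{itemize}
Barriers for $r_1$ form a convex set.

For any barrier, $\tilde H_\e=H_\e+W$ is non trapping. Indeed, trajectories with energy in $\bar J$ lie in $\{r>r_1\}$, where $\dot r=2\rho$ and $\dot\rho\ge\frac32\kappa-W'\ge0$. So $r$ is convex along them. If it stayed bounded on a half line, we would have $\rho=\dot\rho=0$ on the limit set. This forces $\kappa=W=0$, hence $p=0$, a contradiction.

We fix a barrier supported in $\{r\le r_1+1\}$. We also fix $r_2\ge r_1+3$ such that Proposition \ref{res} i) holds for $H_\e$. Let $\chi\in C_0^\infty(X)$, with $0\le\chi\le1$ and $\chi=1$ on $\{r\le r_2+5\}$. For $B\in\Diff$ we put
\[
\Err^B_\e(f)=\tr\big(B(f(H_\e)-f(\tilde H_\e))\big).
\]
This family is tame by (\ref{ap2}).

\begin{prop}\label{ext}
Let $B\in\Diff$ be supported in $\{r\ge r_2+5\}$. Assume that $B=1-\chi$ or that $e^rB\in\Diff$.

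i) $\Err^B_\e=O(h^\infty)$ in $L^\infty_{loc}(J)$, the family $\Err^B_\e$ is negligible, and for all $j$ and $N$
\begin{equation}\label{errj}
|\partial_\e^j\Err^B_\e(f)|\le C_Nh^N\|f^{(j+1)}\|_{L^1}.
\end{equation}

ii) On an interval where $H_\e$ is non trapping, $\Err^B_\e$ is regular.

iii) If $V$ is supported in $\{r\ge r_2+5\}$, then $\partial_\e^j\Err^V_\e=O(h^\infty)$ in $L^\infty_{loc}(J)$ for all $j$.
\end{prop}

\begin{proof}
Let $R$ and $\tilde R$ be the resolvents of $H_\e$ and $\tilde H_\e$ at $z$.

\smallskip
\emph{Step 1: a formula.} Let $\chi_1=1$ on $\{r\le r_2\}$ be supported in $\{r\le r_2+1\}$, and put $\mathcal C=[H_\e,\chi_1]$. Let $\chi_2=1$ on $\{r\le r_2+2\}$ be supported in $\{r\le r_2+3\}$. Let $\psi=1$ near $\supp B$ be supported in $\{r\ge r_2+4\}$. Since $H_\e=\tilde H_\e$ on $\supp(1-\chi_1)$,
\[
R\psi=(1-\chi_1)\tilde R\psi+R\,\mathcal C\tilde R\psi,\qquad
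\psi R=\psi\tilde R(1-\chi_1)-\psi\tilde R\,\mathcal CR .
\]
The operators $\chi_1\tilde RB$ and $\mathcal C\tilde RB$ are smoothing, because the supports are disjoint. So the first identity shows that $(R-\tilde R)B$ is trace class. The two identities and cyclicity give
\begin{equation}\label{Phi}
\Phi(z):=\tr\big((R-\tilde R)B\big)=\tr\big(Q(z)\mathcal K(z)\big),
\end{equation}
where
\[
Q=(1-\chi_1)\mathcal C-\mathcal CR\,\mathcal C,\qquad\mathcal K=\chi_2\tilde RB\tilde R\chi_2 .
\]
By the Helffer--Sj\"ostrand and Stokes formulas, $2\pi i\,\Err^B_\e$ is the limit in $\mathcal D'(J)$ of $\Phi(\mu+i\beta)-\Phi(\mu-i\beta)$ as $\beta\downarrow0$. We estimate $\Phi$ in the upper half plane, the lower one being symmetric.

The operator $Q$ is supported in $\{r_2\le r\le r_2+1\}$. By Proposition \ref{res} i), it is $O(h)$ from $\Hs^1$ to $L^2$ for $0<\im z\le h$.

\smallskip
\emph{Step 2: $\mathcal K$ is $O(h^\infty)$.} By Proposition \ref{res} ii), $\mathcal K(z)$ extends holomorphically to $|\im z|<ch$, with a polynomial bound in $h^{-1}$. This is clear if $e^rB\in\Diff$. If $B=1-\chi$, we write $\tilde RB\tilde R=\partial_z\tilde R-\tilde R\chi\tilde R$.

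Suppose first that $\im z\ge ch/4$. Take $\phi\in C_0^\infty(J)$ equal to $1$ near $\re z$. Write
\[
B=B(1-\phi(\tilde H_\e))+B^++B^-+O(h^\infty),
\]
with $B^\pm$ microsupported in $\Gamma^\pm(r_2+4)$. We use the formula
\[
\tilde R=(1-\phi(\tilde H_\e))\tilde R+\frac ih\int_0^\infty e^{itz/h}e^{-it\tilde H_\e/h}\phi(\tilde H_\e)\,dt .
\]
The times $t\ge M\log(1/h)$ contribute $O(h^{cM/4-1})$. So (F1) and Lemma \ref{out} with $l=0$ show that the three operators
\[
\chi_2\tilde RB^+,\qquad B^-\tilde R\chi_2,\qquad B(1-\phi(\tilde H_\e))\tilde R\chi_2
\]
are $O(h^\infty)$. The remaining resolvent in $\mathcal K$ is $O(h^{-1})$. Hence $\mathcal K(z)=O(h^\infty)$.

The three circles theorem, applied on discs with radii proportional to $h$, extends this bound to $|\im z|\le ch/4$. On $\{r<r_2+2\}$, the kernel of $\mathcal K$ solves a homogeneous elliptic equation in each variable. So near the support of $Q$ the bound holds between any two Sobolev spaces. By (F4),
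\begin{equation}\label{Phismall}
\Phi(z)=O(h^\infty),\qquad0<\im z\le ch/4 .
\end{equation}

\emph{Step 3: proof of i).} The $L^\infty$ bound follows from (\ref{Phismall}). Negligibility follows from it, from tameness, and from (\ref{LK}) with $k=2j$.

To prove (\ref{errj}) for $j\ge1$, take $\vartheta\in C_0^\infty(\R)$ of integral one whose moments of orders $1,\dots,j$ vanish. Put $f_\delta=f*\delta^{-1}\vartheta(\cdot/\delta)$ and $g_\delta=f_\delta-f_{2\delta}$. If $\|f^{(j+1)}\|_{L^1}=1$, then
\[
\|g_\delta\|_{L^1}\le C\delta^{j+1},\qquad\|g_\delta\|_{C^k}\le C_k\delta^{j-k}\quad(k\ge j).
\]
Thus $|\Err^B_\e(g_\delta)|\le C_Nh^N\delta^{j+1}$, and the $C^k$ norm in $\e$ of $\Err^B_\e(g_\delta)$ is $O(h^{-n}\delta^{j-k-3})$. By (\ref{LK}) with $k=8j$,
\[
|\partial_\e^j\Err^B_\e(g_\delta)|\le C_Nh^{(7N-n)/8}\delta^{1/2}.
\]
We sum over $\delta=2^{-i}\delta_0$, $i\geq0$, with $\delta_0$ small and fixed. The remaining piece $f_{2\delta_0}$ is bounded in $C^\infty$, and negligibility applies to it.

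\smallskip
\emph{Step 4: proof of ii) and iii).} If $H_\e$ is non trapping, $Q$ also extends to a strip $|\im z|<c'h$, with a polynomial bound. So $\Phi=O(h^\infty)$ in such a strip. By Cauchy's inequalities, $\Err^B_\e=O(h^\infty)$ in $C^\infty(J)$. Since it is tame, it is regular.

In case iii), $\mathcal C$ does not depend on $\e$. Therefore
\[
\partial_\e^jQ=\pm j!\,\mathcal CR(VR)^j\mathcal C\quad(j\ge1),\qquad
\partial_\e^j\mathcal K=\pm(j+1)!\,\chi_2\tilde R(V\tilde R)^{j+1}\chi_2 .
\]
Each factor $R$ stands between two operators supported in $\{r\ge r_2\}$, with coefficients $O(e^{-r})$. So Proposition \ref{res} and elliptic regularity bound $\partial_\e^j\Phi$ by a power of $h^{-1}$, for $0<\im z\le ch/4$. Then (\ref{Phismall}) and (\ref{LK}) give $\partial_\e^j\Phi=O(h^\infty)$.
\end{proof}

\section{The proofs of the theorems}

\subsection{Reduction to local traces}

We apply Section \ref{compare} on the interval $[0,1]$, with $r_1\ge r_1^\flat$ and with a barrier $W$ which is also a barrier for $r_1^\flat$. Put
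\[
\sigma_\e(f)=\tr\big(f(H_\e)-f(\tilde H_\e)\big),\qquad\nu_\e(f)=\tr(\chi f(H_\e)),\qquad\tilde\nu_\e(f)=\tr(\chi f(\tilde H_\e)).
\]
Then, with $\tilde\Xi_h(f)=\tr[f(\tilde H_\e)]_q$,
\begin{equation}\label{dec}
\Xi_h=\tilde\Xi_h+[\sigma_\e]_q,\qquad\sigma_\e=\nu_\e-\tilde\nu_\e+\Err^{1-\chi}_\e .
\end{equation}
The families $\tilde\Xi_h$ and $\tilde\nu_\e$ are regular by Proposition \ref{reg}.

We also apply Section \ref{compare} on $[0,\e_0]$, with the radii $r_1^\flat,r_2^\flat$ of Proposition \ref{res} iii). The corresponding objects carry the sign $\flat$. We define
\[
r_0=r_2^\flat+6
\]
and take $\chi^\flat$ supported in $\{r\le r_0\}$. By (\ref{BS}), $\sigma_\e(f)-\sigma_\e^\flat(f)$ is the average of $\tr((W^\flat-W)f'(H_\e+W_t))$ over the segment of potentials $W_t$ joining $W$ to $W^\flat$. All of these are barriers for $r_1^\flat$. So Proposition \ref{reg} gives
\begin{equation}\label{change}
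\sigma_\e-\sigma^\flat_\e\ \text{ is regular on }[0,\e_0].
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Let $f$ be supported in an interval of length $h$. We check (\ref{Tl}) with $l=q-1$ for each term of (\ref{dec}). A regular term is $O(h^{-n}\|f\|_{L^1})$, hence $O(h^{1-n}\|f\|_{L^\infty})$. The other terms involve derivatives in $\e$ of orders $j\le q-1$. By Proposition \ref{window} and (\ref{errj}),
\[
|\partial_\e^j\nu_\e(f)|\le Ch^{1-n}\|f^{(j)}\|_{L^\infty},\qquad
|\partial_\e^j\Err_\e^{1-\chi}(f)|\le C\|f^{(j+1)}\|_{L^1}.
\]
All these norms of $f$ are at most $\|f^{(q)}\|_{L^1}$. So (\ref{Tl}) holds. The theorem follows from Proposition \ref{reg} i) and Lemma \ref{tauber} ii). \hfill$\Box$

\subsection{Proof of Theorem \ref{T2} i), ii) and iii)}

If $G_0$ is non trapping, so is $H_\e$ for small $\e$. By Propositions \ref{reg} and \ref{ext} ii), all the derivatives $\partial_\e^j\sigma_\e|_{\e=0}$ are then regular.

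If instead $P_1=P_0$ on $\{r\le r_0\}$, then (\ref{rep2}) gives
\begin{equation}\label{extcase}
\partial_\e^j\sigma_\e^\flat(f)=\partial_\e^{j-1}\Err_\e^{V,\flat}(f'),\qquad j\ge1 .
\end{equation}
By Proposition \ref{ext} iii), this distribution is the derivative of a function which is $O(h^\infty)$ in $L^\infty_{loc}(J)$. We return to $\sigma_\e$ by (\ref{change}).

In both cases, (\ref{dec}) and Proposition \ref{ext} i) yield
\begin{equation}\label{struct}
\Xi_h=\nu_1-\nu_0+u+v',\qquad u\text{ regular},\quad v=O(h^\infty)\text{ in }L^\infty_{loc}(J).
\end{equation}
With Proposition \ref{window} for $j=0$, this gives (\ref{Tl}) for $l=0$. Lemma \ref{tauber} ii) then proves (\ref{weylxi}).

By Lemmas \ref{weak} and \ref{tauber} i), $u$ has a complete expansion in $C^\infty(J)$. Let $\phi\in C_0^\infty(J)$ equal $1$ near $1$, and split
\[
\Theta_0*(\Xi_h-\nu_1+\nu_0)=\Theta_0*\big((1-\phi)(\Xi_h-\nu_1+\nu_0)\big)+\Theta_0*(\phi u)+\Theta_0*(\phi v').
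\]
Near $\mu=1$, the first term is expanded by Lemma \ref{weak}, the second has a complete expansion, and the third is $O(h^\infty)$. This completes the proof of i).

If $G_1$ is also non trapping, then $\sigma_1$ is regular, and therefore so is $\Xi_h$. Its expansion then holds in $C^\infty(J)$, and the same splitting gives ii).

In case iii) we have $\e_0=1$, and we may assume $r_0'\ge r_0$. Then (\ref{extcase}) holds on $[0,1]$. The integral formula for $[\sigma^\flat_\e]_q$ shows that $\Xi_h=u+v'$, with $u$ and $v$ as in (\ref{struct}). This gives (\ref{full}) as before. \hfill$\Box$

\subsection{Proof of Theorem \ref{T3} and of Theorem \ref{T2} iv)}

\noindent\emph{Quasimodes.} Let $P_j$ be spherical, and fix a small $\beta>0$. Consider the spherical harmonics of degree $l$ whose angular momentum, in the plane of the great circle, is at least $(1-\beta)l$. They span a space of dimension at least $c\,l^{n-1}$. By semiclassical ellipticity, its unit vectors are $O(l^{-\infty})$ outside a small neighborhood of the circle. Cutting them off and orthonormalizing, we obtain at least $c\,l^{n-1}$ orthonormal functions $u$ on $X$, supported in a fixed compact set, with
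\[
\|(P_j-\lambda_l)u\|=O(l^{-\infty}),\qquad\lambda_l=l(l+n-1)-\tfrac14(n-1)^2 .
\]
We may assume that $\chi=1$ on this compact set.

Take $h=\lambda_l^{-1/2}$ and $\delta=h^M$, with $M$ large and fixed. Let $\theta\in C_0^\infty(-1,1)$ be nonnegative and equal to $1$ near $0$, and put $\theta_\delta(\mu)=\theta((\mu-1)/\delta)$. Each of the functions $u$ satisfies $\scal{\theta_\delta(H_j)u,u}\ge1/2$ for large $l$. Hence
\begin{equation}\label{jump}
\nu_j(\theta_\delta)\ge c\,h^{1-n}.
\end{equation}

\noindent\emph{Proof of Theorem \ref{T2} iv).} Here $\nu_0$ is regular. By (\ref{struct}) and (\ref{jump}),
\[
\Xi_h(\theta_\delta)\ge ch^{1-n}-O(h^{-n}\delta).
\]
Since $\|\theta_\delta'\|_{L^1}=O(1)$, a remainder $o(\lambda^{(n-1)/2})$ in (\ref{weylxi}) would give $\Xi_h(\theta_\delta)=o(h^{1-n})$ for $M>1$. This is a contradiction. \hfill$\Box$

\medskip
\noindent\emph{The Taylor terms.} We now make the assumption of Theorem \ref{T3}. Write $\equiv$ for equality modulo the sum of a regular and a negligible family. On $\{r\le r_0\}$ we have
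\[
V=\ell_\e(H_\e),\qquad\ell_\e(\mu)=\frac{c_1\mu+c_0h^2}{1+\e c_1},
\]
where $c_1>-1$ by ellipticity. Insert $V=\chi^\flat V+(1-\chi^\flat)V$ in (\ref{rep2}). Propositions \ref{reg} and \ref{ext} i) give
\[
\partial_\e\sigma^\flat_\e(f)=\nu^\flat_\e(\ell_\e f')-\tr\big(\chi^\flat Vf'(\tilde H^\flat_\e)\big)+\Err_\e^{(1-\chi^\flat)V,\flat}(f')\equiv\sigma^\flat_\e(\ell_\e f').
\]
The relation $\equiv$ is preserved by $\partial_\e$, by differentiation of $f$, and by multiplication of $f$ by $\ell_\e$. Since $\partial_\e\ell_\e=-\ell_\e\,\partial_\mu\ell_\e$, induction gives
\[
\partial_\e^j\sigma_\e^\flat(f)\equiv\sigma^\flat_\e(\ell_\e^jf^{(j)}).
\]
Together with (\ref{dec}) and (\ref{change}), this proves
\begin{equation}\label{taylor}
\Xi_h(f)\equiv\nu_1(f)-\sum_{j<q}\frac1{j!}\,\nu_0\big(\ell_0^jf^{(j)}\big).
\end{equation}

\noindent\emph{Proof of i) and ii).} Let $F$ be the primitive of order $q-1$ of $\theta_\delta$ which vanishes for $\mu\ge1+\delta$. Put $f=\phi F$, where $\phi\in C_0^\infty(J)$ equals $1$ near $1$. Then
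\[
f^{(j)}=O(\delta)\quad(j\le q-2),\qquad f^{(q-1)}=\theta_\delta+O(\delta),\qquad f^{(q)}=\theta_\delta'+O(\delta).
\]
The measures $\nu_0$ and $\nu_1$ are positive, with local mass $O(h^{-n})$. A negligible term contributes $O(h^\infty)$, because $\delta$ is a power of $h$. So (\ref{taylor}) gives
\[
\Xi_h(f)=-\frac1{(q-1)!}\,\nu_0(\ell_0^{q-1}\theta_\delta)+O(h^{-n}\delta).
\]
On $\supp\theta_\delta$ the function $\ell_0$ has constant sign. There $|\ell_0|\ge ch^2$, and $|\ell_0|\ge c$ if $c_1\ne0$. By (\ref{jump}), for large $M$,
\begin{equation}\label{lower}
|\Xi_h(f)|\ge c\,h^{2q-1-n},\qquad\text{and}\qquad|\Xi_h(f)|\ge c\,h^{1-n}\ \text{ if }c_1\ne0 .
\end{equation}
On the other hand, if $\eta(\mu)=h^{2q-2}\eta_q(\mu/h^2)$, then
\begin{equation}\label{upper}
\Xi_h(f)=\int\eta\,f^{(q)}=\int\eta\,\theta_\delta'+O\big(\delta\|\eta\|_{L^\infty(J)}\big).
\end{equation}

Suppose that $I^\gamma\xi_q=O(\lambda^K)$ for some $\gamma<q-1$. Then $I^\gamma\xi_q$ is the sum of a compactly supported distribution and a polynomially bounded function supported in a half line. Up to sign, $\eta_q$ is its fractional integral of order $q-1-\gamma>0$. Hence $\eta$ is H\"older continuous on $J$, with some exponent $\alpha\in(0,1)$ and norm $O(h^{-K'})$. As $\int\theta_\delta'=0$, (\ref{upper}) gives $\Xi_h(f)=O(h^{M\alpha-K'})$. This contradicts (\ref{lower}) for large $M$, and proves i).

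If (\ref{weyleta}) held with $o$ in place of $O$, then (\ref{upper}) would give $\Xi_h(f)=o(h^{1-n})$. This contradicts (\ref{lower}) when $c_1\ne0$, and proves ii).

\medskip
\noindent\emph{Proof of iii).} Let $T$ be the shortest period of the flow of $p_0$ at energy $1$. Let $\vartheta\in C_0^\infty(\R)$ be supported close to $T$, with $\vartheta(T)=1$. Take $f(\mu)=\phi(\mu)\hat\vartheta((\mu-1)/h)$, and assume that $\chi=1$ near the convex core.

There are finitely many closed trajectories of period $T$. They are nondegenerate, have the same action and have no conjugate points. So their contributions to the Duistermaat--Guillemin trace formula \cite{DG} all have the same phase. This formula only involves bounded times, hence applies to $\nu_0$. It gives
\[
|\nu_0(\ell_0^jf^{(j)})|=h^{-j}\big(C|c_1T|^j+O(h)\big),\qquad C>0 .
\]
In (\ref{taylor}), $\nu_1(f)$ is $O(h^{1-n})$ by Proposition \ref{window}, and so are the regular and negligible terms. Since $q-1\ge n$, we get $|\Xi_h(f)|\ge c\,h^{1-q}\ge c\,h^{-n}$.

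However $\|f'\|_{L^1}=O(1)$ and $\|f\|_{L^1}=O(h)$. If $\lambda^{-n/2}\xi_q(\lambda)$ had a finite limit, we would therefore get $\Xi_h(f)=o(h^{-n})$. \hfill$\Box$

\appendix
\section{Proof of Proposition \ref{res}}\label{app}

Let $z=\mu+i\beta$, with $\mu\in J$ and $0<\beta\le h$. Let $u=R(z)f$ with $f\in C_0^\infty(X)$. Let $r_1$ be an admissible radius beyond which $W=0$. We write $A=h^2\Lambda(r)$ and denote $\partial_r$ by a prime. Thus $-A'\ge\frac32A$ for $r\ge r_1$. Let $\psi(r)$ vanish for $r\le r_1$ and equal $1$ for $r\ge r_1+1$.

\medskip
\noindent\emph{The estimate near infinity.} We follow the method of \cite{Bu,CV}. On the connected and non compact manifold $X$, there is a function without critical point near $\{r\le r_1+3\}$. The classical Carleman estimate, with an exponential of this function as a weight (see \cite{Bu}), gives $C_0>0$ such that
\begin{equation}\label{interior}
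\|v\|_{\Hs^1}\le e^{C_0/h}\|(H-z)v\|,\qquad\supp v\subset\{r\le r_1+3\}.
\end{equation}
The first order terms and $\beta$ are $O(h)$, and are absorbed in this estimate. The constant $C_0$ can be kept fixed under small perturbations of the principal symbol.

Choose a smooth function $\varphi(r)\le0$ such that
\[
\varphi'\ge0,\qquad\varphi'=C_0+1\ \text{ on }[r_1,r_1+3],\qquad|\varphi''|\le\tfrac14,\qquad\varphi=0\ \text{ for }r\ge r_3 .
\]
Here $r_3$ depends only on $r_1$ and $C_0$. Let $\omega=\min(1,e^{-(r-r_3)/4})$. Let $w>0$ solve $w'=\omega w$, so that $w$ is bounded above and below on $[r_1,\infty)$. Put $v=e^{\varphi/h}\psi u$, $g=e^{\varphi/h}(H-z)\psi u$ and $L_\varphi=e^{\varphi/h}Le^{-\varphi/h}$. Consider
\[
F=\|hv'\|_Y^2-\scal{Av,v}_Y+(\mu+\varphi'^2-h\varphi'')\|v\|_Y^2 .
\]
The conjugated equation is
\[
h^2v''-Av+(\mu+\varphi'^2-h\varphi'')v=2h\varphi'v'-g-i\beta v+h^2L_\varphi v .
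\]
It gives
\begin{align*}
w^{-1}(wF)'={}&(\omega+4\varphi'/h)\|hv'\|_Y^2+\scal{(-A'-\omega A)v,v}_Y\\
&+\big(\omega(\mu+\varphi'^2-h\varphi'')+2\varphi'\varphi''-h\varphi'''\big)\|v\|_Y^2\\
&+2h^{-1}\re\scal{h^2L_\varphi v-g-i\beta v,hv'}_Y .
\end{align*}
We have $2\varphi'|\varphi''|\le\frac12\varphi'^2+\frac18$, and $\omega=1$ on $\supp\varphi'$. So for small $h$ the first two lines are at least $\omega(\frac14|v|^2+\frac12\varphi'^2\|v\|_Y^2)$. By (\ref{adm}), the term with $L_\varphi$ is at most $\frac\omega{50}(|v|+\varphi'\|v\|_Y)|v|$ in absolute value. Therefore
\[
w^{-1}(wF)'\ge\tfrac18\omega|v|^2-2h^{-1}(\|g\|_Y+\beta\|v\|_Y)|v| .
\]
Since $\int_{r_1}^\infty(wF)'\,dr=0$, we obtain
\[
\|e^{-r/8}v\|_{\Hs^1}^2\le Ch^{-2}\|e^{r/8}g\|^2+C\beta h^{-1}\|u\|_{\Hs^1}^2 .
\]

The commutator $[H,\psi]u$ contributes at most $Ce^{2\varphi(r_1+1)/h}\|u\|^2_{\Hs^1(r\le r_1+1)}$ to the right hand side. Apply (\ref{interior}) to $u$ cut off between $r_1+2$ and $r_1+3$. Since $\varphi(r_1+1)+C_0=\varphi(r_1+2)-1$, this contribution is at most
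\[
Ce^{-2/h}\big(\|f\|^2+\|e^{-r/8}v\|_{\Hs^1}^2\big),
\]
and its last term is absorbed on the left. Finally, $\beta\|u\|^2=|\im\scal{f,u}|$, so ellipticity gives $\beta\|u\|^2_{\Hs^1}\le C|\scal{f,u}|$. We have proved
\begin{equation}\label{CV}
\|e^{-r/8}u\|^2_{\Hs^1(r\ge r_3)}\le Ch^{-2}\|e^{r/8}f\|^2+Ch^{-1}|\scal{f,u}| .
\end{equation}
If $f$ is supported in $\{r\ge r_3\}$, the last term is handled by the Cauchy--Schwarz inequality. With elliptic regularity, this proves i) for $r_2=r_3+1$.

For iii), choose $r_1^\flat$ so that $P_0$ satisfies (\ref{adm}) with slightly better constants. Then (\ref{adm}) and (\ref{interior}) hold for small $\e$, with the same $r_1^\flat$ and $C_0$. They hold for all $\e\in[0,1]$ if $P_1-P_0$ is supported far enough, in terms of the $C^1$ bound on the coefficients of $e^r(P_1-P_0)$.

\medskip
\noindent\emph{The non trapping case.} Every trajectory with energy in $\bar J$ now reaches $\{r>r_3\}$. The elliptic and propagation estimates \cite[Appendix E]{DZ} give
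\[
\|u\|_{\Hs^1(r\le r_3)}\le C\|e^{-r/8}u\|_{\Hs^1(r\ge r_3)}+Ch^{-1}\|f\|+Ch\|e^{-r/8}u\|_{\Hs^1}.
\]
Combining this with (\ref{CV}) and elliptic regularity, we get
\begin{equation}\label{NT}
\|e^{-r/8}u\|_{\Hs^2}\le Ch^{-1}\|e^{r/8}f\| .
\end{equation}

Next we prove a radiation estimate of Sommerfeld type. Write $z=k^2$ with $\im k>0$, and put $\mathcal D=h\partial_r-ik$. Let $v=\psi u$ and $g=(H-z-h^2L)v$, so that $(h\partial_r+ik)\mathcal Dv=Av-g$. The function $F=\|\mathcal Dv\|_Y^2-\scal{Av,v}_Y$ satisfies
\[
F'=\frac{2\im k}h\big(\|\mathcal Dv\|_Y^2+\scal{Av,v}_Y\big)-\scal{A'v,v}_Y-\frac2h\re\scal{g,\mathcal Dv}_Y .
\]
Take $w=e^{r/4}/(1+\delta e^{r/4})$ with $\delta>0$. This weight is bounded, $0<w'\le w$, and $w^2/w'=4e^{r/4}$. Hence
\[
(wF)'\ge\tfrac12w'\|\mathcal Dv\|_Y^2-8h^{-2}e^{r/4}\|g\|_Y^2 .
\]
We integrate and let $\delta\downarrow0$. By (\ref{adm}) and (\ref{NT}),
\begin{equation}\label{rad}
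\|e^{r/8}\mathcal D\psi u\|\le Ch^{-1}\|e^{r/8}f\|+C\|e^{-r/8}u\|_{\Hs^1}\le Ch^{-1}\|e^{r/8}f\| .
\end{equation}

For complex $\zeta$ with $|\zeta|\le1$, we have
\[
e^{-i\zeta r}\big(H-(k+h\zeta)^2\big)e^{i\zeta r}=H-k^2+h\zeta Q_\zeta .
\]
Here $Q_\zeta\in\Diff$ has order one, is polynomial in $\zeta$, and equals $-2i\mathcal D+O(he^{-r})$ near infinity. By (\ref{NT}) and (\ref{rad}), $hQ_\zeta R(k^2)$ is bounded on $e^{-r/8}L^2$, uniformly in $h$, $k$ and $\zeta$. So there is $c\in(0,1/8)$, independent of $h$ and $k$, such that
\[
e^{i\zeta r}R(k^2)\big(1+h\zeta Q_\zeta R(k^2)\big)^{-1}e^{-i\zeta r}
\]
is holomorphic for $|\zeta|<c$, with norm $O(h^{-1})$ from $e^{-r/4}L^2$ to $e^{r/4}\Hs^2$. For real $\zeta$ it equals $R((k+h\zeta)^2)$. Taking $\im k=ch/2$ and letting $\re k$ vary proves ii). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \emph{Remarks on the spectral shift function}, J. Soviet Math. 3 (1975), 408--419.

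\bibitem{Bor} D. Borthwick, \emph{Upper and lower bounds on resonances for manifolds hyperbolic near infinity}, Comm. Partial Differential Equations 33 (2008), 1507--1539.

\bibitem{BPh} D. Borthwick, P. Philipp, \emph{Resonance asymptotics for asymptotically hyperbolic manifolds with warped-product ends}, arXiv:1308.3528.

\bibitem{Bo1} J.-M. Bouclet, \emph{Generalized scattering phases for asymptotically hyperbolic manifolds}, arXiv:math/0312381. See also C. R. Math. Acad. Sci. Paris 338 (2004), 685--688.

\bibitem{Bo2} J.-M. Bouclet, \emph{Spectral distributions for long range perturbations}, J. Funct. Anal. 212 (2004), 431--471.

\bibitem{BP} V. Bruneau, V. Petkov, \emph{Representation of the spectral shift function and spectral asymptotics for trapping perturbations}, Comm. Partial Differential Equations 26 (2001), 2081--2119.

\bibitem{Bu} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. 180 (1998), 1--29.

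\bibitem{CV} F. Cardoso, G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace-Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem{Ch} T. Christiansen, \emph{Spectral asymptotics for compactly supported perturbations of the Laplacian on $\R^n$}, Comm. Partial Differential Equations 23 (1998), 933--948.

\bibitem{DV} K. Datchev, A. Vasy, \emph{Gluing semiclassical resolvent estimates via propagation of singularities}, Int. Math. Res. Not. (2012), 5409--5443.

\bibitem{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{DG} J. J. Duistermaat, V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

\bibitem{DyG} S. Dyatlov, C. Guillarmou, \emph{Scattering phase asymptotics with fractal remainders}, Comm. Math. Phys. 324 (2013), 425--444.

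\bibitem{DZ} S. Dyatlov, M. Zworski, \emph{Mathematical theory of scattering resonances}, American Mathematical Society, 2019.

\bibitem{Gu1} C. Guillarmou, \emph{Absence of resonance near the critical line on asymptotically hyperbolic spaces}, Asymptot. Anal. 42 (2005), 105--121.

\bibitem{Gu2} C. Guillarmou, \emph{Generalized Krein formula, determinants, and Selberg zeta function in even dimension}, Amer. J. Math. 131 (2009), 1359--1417.

\bibitem{GZ} L. Guillop\'e, M. Zworski, \emph{Scattering asymptotics for Riemann surfaces}, Ann. of Math. 145 (1997), 597--660.

\bibitem{HS} B. Helffer, J. Sj\"ostrand, \emph{R\'esonances en limite semi-classique}, M\'em. Soc. Math. France 24--25 (1986).

\bibitem{Ko} L. S. Koplienko, \emph{The trace formula for perturbations of nonnuclear type}, Siberian Math. J. 25 (1984), 735--743.

\bibitem{Me} R. B. Melrose, \emph{Weyl asymptotics for the phase in obstacle scattering}, Comm. Partial Differential Equations 13 (1988), 1431--1439.

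\bibitem{Na} S. Nakamura, \emph{Spectral shift function for trapping energies in the semiclassical limit}, Comm. Math. Phys. 208 (1999), 173--193.

\bibitem{PSS} D. Potapov, A. Skripka, F. Sukochev, \emph{Spectral shift function of higher order}, Invent. Math. 193 (2013), 501--538.

\bibitem{PS} C. Pradhan, A. Skripka, \emph{BMV conjecture and positivity of spectral shift for relatively Schatten perturbations}, arXiv:2611.05879.

\bibitem{Ro} D. Robert, \emph{Relative time-delay for perturbations of elliptic operators and semiclassical asymptotics}, J. Funct. Anal. 126 (1994), 36--82.

\bibitem{Sh} M. A. Shubin, \emph{Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque 207 (1992), 35--108.

\bibitem{Va} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic spaces and high energy resolvent estimates}, arXiv:1104.1376.

\end{thebibliography}

\end{document}
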